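\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{{\underline d}}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{The Brill--Noether and Petri theorems for binary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear series of arbitrary multi-degree and rank on a general binary curve, in any characteristic, with arbitrary multi-vanishing conditions at one general point of each component. We decide when the space of such series is nonempty, and we determine its dimension, its singular locus and its number of components. In particular, for $d_1,d_2\ge-1$, a nonempty $G^r_{\dd}(X)$ is smooth, and it is irreducible if $\rho>0$. If $\rho=0$, its points are counted by the rectangular standard Young tableaux with $d_1$ descents. This completes the dimension theorems of Caporaso and He. We also compute the kernel of every Petri map on a general curve with two smooth components of any genera, and in characteristic zero we extend the dimension theorem for $d_1,d_2\le g$ to any number of ramification points.
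\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$. On a general smooth curve $C$ of genus $g$, the space $G^r_d(C)$ of linear series is governed by the number
$$\rho_{g,r,d}=g-(r+1)(g-d+r).$$
It is nonempty exactly when $\rho_{g,r,d}\ge0$, and it is then smooth of that dimension. It is irreducible when $\rho_{g,r,d}>0$, and Castelnuovo's formula counts its points when $\rho_{g,r,d}=0$ \cite[Ch.~V]{ACGH}.

A \textbf{binary curve} $X$ of genus $g$ consists of two smooth rational curves $Z_1,Z_2$ meeting at $g+1$ nodes. Write $G^r_\dd(X)$ for the scheme of linear series of rank $r$ and multi-degree $\dd=(d_1,d_2)$, and put $d=d_1+d_2$. For $X$ general, Caporaso \cite[Theorem 24]{Cap} proved $\dim W^r_\dd(X)\le\rho_{g,r,d}$ when $r\le2$ and $\dd$ is balanced. She also showed, for balanced $\dd$ with $d<g+r$, that nonemptiness forces $d_1,d_2\ge r$. He \cite[Theorem 3.4]{He} proved for all $r$ and all $d_1,d_2\ge-1$ that $G^r_\dd(X)$ is either empty or of dimension $\rho_{g,r,d}$. His theorem allows multi-vanishing conditions at two general points $P_i\in Z_i$, provided that these conditions are bounded in terms of $\dd$ or that $d_1,d_2\le g$. It does not address existence, smoothness, irreducibility or enumeration. We settle all four.

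\begin{thm}\label{thm:intro}
Let $X$ be a general binary curve of genus $g\ge1$. Let $r\ge0$ and $d_1,d_2\ge-1$.
\begin{enumerate}
\item $G^r_\dd(X)$ is nonempty if and only if either $d\ge g+r$, or $\rho_{g,r,d}\ge0$ and $d_1,d_2\ge r$.
\item If nonempty, $G^r_\dd(X)$ is smooth of dimension $\rho_{g,r,d}$, and it is irreducible when $\rho_{g,r,d}>0$.
\item If $\rho_{g,r,d}=0$, the number of points of $G^r_\dd(X)$ is the number of standard Young tableaux on the rectangle with $r+1$ rows and $g-d+r$ columns that have exactly $d_1$ descents.
\end{enumerate}
\end{thm}

Here a descent is an entry $i$ such that $i+1$ lies in a lower row. Our main result, Theorem~\ref{thm:main}, is the ramified version of this statement. It has no hypothesis on the multi-degree or on the multi-vanishing conditions, so it also gives the dimension in the cases excluded in \cite{He}.

The smoothness statement extends to components of any genus.

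\begin{thm}\label{thm:petri}
Let $X=Z_1\cup Z_2$ be a general nodal curve whose two components are smooth of given genera and meet in a set $N$ of $n\ge1$ points. Let $g$ be its arithmetic genus.
\begin{enumerate}
\item For every line bundle $L$, with restrictions $L_1,L_2$, the Petri map $H^0(L)\otimes H^0(\omega_X\otimes L^{-1})\to H^0(\omega_X)$ has kernel
$$\big(H^0(L_1(-N))\otimes H^0(\omega_{Z_2}\otimes L_2^{-1})\big)\oplus\big(H^0(L_2(-N))\otimes H^0(\omega_{Z_1}\otimes L_1^{-1})\big).$$
\item Let $P_i\in Z_i$ be general, and let $D_0\le\dots\le D_r$ be effective divisors supported on $\{P_1,P_2\}$. The scheme of $(L,V)\in G^r_\dd(X)$ with $\dim V(-D_j)\ge r+1-j$ for all $j$ is normal and Cohen--Macaulay of dimension
$$\rho_{g,r,d}-\sum_{j=0}^r\max_{i\le j}(\deg D_i-i)$$
at every point where $V$ restricts injectively to both components.
\end{enumerate}
\end{thm}

On a binary curve, the kernel in (1) is zero unless one $d_i$ exceeds $g$ and the other is less than $-1$. In particular it is zero for all balanced multi-degrees. In characteristic zero we can also impose ramification at any number of points.

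\begin{thm}\label{thm:many}
Suppose $\operatorname{char}k=0$. Let $X$ be a general binary curve of genus $g$, let $d_1,d_2\le g$, and let $R_1,\dots,R_m$ be general points, distributed in any way between the components. The locus in $G^r_\dd(X)$ with ramification sequence at least $\alpha^a$ at $R_a$ for all $a$ is empty or has pure dimension $\rho_{g,r,d}-\sum_a|\alpha^a|$.
\end{thm}

The generality we need is explicit. In characteristic zero, all our results on binary curves hold for the curve obtained by gluing $2^j\in Z_1$ to $2^{(g+1)^2j}\in Z_2$ for $1\le j\le g+1$, with $P_i=0$.

The proof in \cite{He} removes one node at a time inside Esteves' compactified Jacobian. We argue differently. A tensor in the kernel of the Petri map has a square matrix of residues at the nodes, whose principal minors can be computed on either component. Over a non-archimedean field these minors detect the spacing of the nodes on that component. If the spacings on $Z_1$ and $Z_2$ are very different, the matrix must vanish. We then embed $\Pic^\dd(X)$ as a torus orbit in a flag variety. Its closure is the permutohedral variety, and the statement about minors gives transversality to Schubert varieties along the boundary as well. Existence and enumeration follow from the work of Nadeau and Tewari \cite{NT}, building on Klyachko \cite{Kl}, on the class of this variety. Irreducibility follows from a connectedness theorem, Proposition~\ref{prop:conn}.

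Several ideas come from earlier work. The use of orders of tensors is due to Eisenbud and Harris \cite{EHP}, and our passage to higher genus follows the versions of their method with elliptic components in \cite{We,Pf}. The slope argument in Lemma~\ref{lem:key} is in the spirit of the tropical proofs \cite{CDPR,JP}. Proposition~\ref{prop:trans} is an analogue of Pflueger's versality theorem for smooth twice-marked curves \cite{Pf}. Closures of torus orbits in Grassmannians were applied to curves with two components by Esteves and Medeiros \cite{EM}. The use of Wronskians in Theorem~\ref{thm:many} goes back to \cite{EHC}.

\subsection*{Conventions}
The number of nodes is $n$, so $n=g+1$ for a binary curve. We write $T\subset\GL_n$ for the diagonal torus and $\Fl$ for the variety of complete flags in $k^n$. For a flag $\Lambda$, let $\nn_\Lambda$ be the space of matrices $M$ with $M\Lambda_c\subset\Lambda_{c-1}$ for all $c$. Under the trace form it is the annihilator of the Lie algebra of the stabilizer of $\Lambda$, and hence the cotangent space of $\Fl$ at $\Lambda$. We use that Schubert varieties are normal and Cohen--Macaulay, and are cut out as schemes by their rank conditions, in every characteristic (see \cite[Ch.~2--3]{BK}).

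\section{Residue matrices and the Petri map}
In this section we attach a matrix to each Petri relation, and we show that two general curves cannot produce matrices with the same principal minors.

\subsection{Independent pairs}
A \textbf{marked curve} $(Z,p,P)$ is a smooth connected projective curve with distinct points $p_1,\dots,p_n,P$. Put $N=\sum p_j$. For a line bundle $L$ on $Z$, consider a tensor
$$\Phi=\sum_a s_a\otimes w_a\in H^0(Z\setminus P,L)\otimes H^0(Z\setminus P,\omega_Z(N)\otimes L^{-1}).$$
We view $\Phi$ as a rational section on $Z\times Z$. Using a local coordinate and local generators at $P$, expand it as $\sum c_{il}u_1^iu_2^l$. Put $\ord_P\Phi=\min\{i+l:c_{il}\neq0\}$, which does not depend on these choices. If $\Phi$ is written in bases of the two factors whose members have distinct orders at $P$, then $\ord_P\Phi$ is the minimum of $\ord_Ps+\ord_Pw$ over the terms $s\otimes w$ that occur.

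\begin{defn}
We call $\Phi$ a \textbf{Petri tensor} if $\ord_P\Phi\ge0$ and $\sum s_aw_a=0$. Its \textbf{residue matrix} is
$$M(\Phi)_{ij}=\sum_a s_a(p_i)\operatorname{Res}_{p_j}w_a.$$
Two marked curves are \textbf{independent} if, for any line bundles on them, Petri tensors $\Phi_1,\Phi_2$ whose residue matrices have the same principal minors must both be zero.
\end{defn}

The matrix depends on trivializations of $L$ at the $p_j$ only up to conjugation by $T$, so its principal minors are well defined.

\subsection{Rational components}
Let $Z=\mathbb P^1$, $P=\infty$ and $\Delta(x)=\prod(x-p_j)$. Write $\ev_p(f)=(f(p_1),\dots,f(p_n))$. The \textbf{Vandermonde flag} $F(p)$ is given by $F_c(p)=\ev_p(k[x]_{<c})$. All its Pl\"ucker coordinates are nonzero. Put $\nn(p)=\nn_{F(p)}$.

The tensors with $\ord_\infty\Phi\ge0$ are the expressions $\phi(x,y)\,dy/\Delta(y)$, where $\phi$ is a polynomial of total degree at most $n-2$. The residue matrix is
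\begin{equation}\label{eq:M}
M_{ij}=\phi(p_i,p_j)/\Delta'(p_j).
\end{equation}
The identities $\sum_jp_j^l/\Delta'(p_j)=0$ for $0\le l\le n-2$ show that $M\in\nn(p)$. The map $\phi\mapsto M$ is injective, so by dimension it is an isomorphism onto $\nn(p)$. Moreover $\phi(x,x)=0$ if and only if $M$ has zero diagonal. Thus Petri tensors are the same as elements of $\nn(p)$ with zero diagonal.

Over a valued field, let $\sigma(M)$ be the largest absolute value of an eigenvalue of any of the upper left $c\times c$ submatrices of $M$, for $1\le c<n$. Let $\nu(M)=\max_{i<j}|M_{ij}M_{ji}|$. When the diagonal is zero, both numbers are determined by the principal minors.

\begin{lem}\label{lem:key}
Work over a complete, algebraically closed, non-archimedean field, and suppose $0<|p_1|<\dots<|p_n|$. Let $M\in\nn(p)$ be nonzero with zero diagonal. Then $\sigma(M)>0$ and
$$\min_{j}\Big|\frac{p_{j+1}}{p_j}\Big|\ \le\ \frac{\nu(M)}{\sigma(M)^2}\ \le\ \prod_{j=2}^n\Big|\frac{p_n}{p_j}\Big|.$$
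\end{lem}

\begin{proof}
Write $M$ as in \eqref{eq:M}. For $R>0$ put $\|\sum c_{il}x^iy^l\|_R=\max|c_{il}|R^{i+l}$, and set
$$f(R)=R\,\|\phi\|_R/\|\Delta\|_R.$$

1) We first normalize at the maximum of $f$. The function $\log f$ is piecewise linear in $\log R$ with integer slopes, and $f$ tends to zero at $0$ and at $\infty$. Let $R_0$ be the largest point where $f$ is maximal, and let $b=\#\{j:|p_j|<R_0\}$. Let $e^-\le e^+$ be the extreme total degrees of the monomials that attain $\|\phi\|_{R_0}$. The slopes to the left and to the right of $R_0$ are
$$1+e^--b\ge0\qquad\text{and}\qquad 1+e^+-\#\{j:|p_j|\le R_0\}\le-1.$$
Hence $R_0=|p_{b+1}|$ and $e^-=e^+=b-1$. In particular $1\le b<n$.

Rescaling all the $p_j$ by one constant does not change $\nn(p)$. We may also rescale $M$. So assume $p_{b+1}=1$ and $f(1)=1$. After division by $\prod_{j>b+1}(-p_j)$, the polynomials $\Delta$ and $\phi$ have integral coefficients, with reductions
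$$x^b(x-1)\qquad\text{and}\qquad\bar\phi=\sum_a\phi_ax^ay^{b-1-a}\ne0.$$
Since $\bar\phi(x,x)=0$, at least two of the $\phi_a$ are nonzero. Let $\alpha<\beta$ be the least and the greatest index with $\phi_a\neq0$.

2) We show that $\sigma(M)=1$. For a polynomial $h$ and $1\le c<n$, partial fractions give
\begin{equation}\label{eq:res}
\sum_{j\le c}\frac{h(p_j)}{\Delta'(p_j)}=\text{the coefficient of $y^{-1}$ in $\frac{h(y)}{\Delta(y)}$, expanded on }|p_c|<|y|<|p_{c+1}|.
\end{equation}
On this annulus write $y\phi(x,y)/\Delta(y)=\sum\gamma_{il}x^iy^l$. Then $|\gamma_{il}|R^{i+l}\le f(R)\le1$ for $|p_c|<R<|p_{c+1}|$. The upper left $c\times c$ submatrix of $M$ has the same nonzero eigenvalues as the operator
$$s\longmapsto\sum_{j\le c}\phi(x,p_j)s(p_j)/\Delta'(p_j)$$
on polynomials of degree at most $n-2$, because they are the two composites of one pair of linear maps. By \eqref{eq:res}, this operator sends $x^l$ to $\sum_i\gamma_{i,-l}x^i$. It therefore does not increase $\|\cdot\|_R$, and so $\sigma(M)\le1$.

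For $c=b$ the $\gamma_{il}$ are integral, and the series reduces coefficientwise to
$$\frac{y\bar\phi}{y^b(y-1)}=-\sum_a\phi_ax^ay^{-a}(1+y+y^2+\cdots).$$
The reduced operator is triangular with diagonal entries $-\phi_a$. It is not nilpotent, so $\sigma(M)=1$.

3) For the upper bound let $i<j$. Both $|\phi(p_i,p_j)|$ and $|\phi(p_j,p_i)|$ are at most
$$\|\phi\|_{|p_j|}\le\|\Delta\|_{|p_j|}/|p_j|=|\Delta'(p_j)|.$$
As $|\Delta'(p_j)|$ is nondecreasing in $j$, we get $|M_{ij}M_{ji}|\le|\Delta'(p_n)/\Delta'(p_1)|=\prod_{l\ge2}|p_n/p_l|$.

4) For the lower bound, apply \eqref{eq:res} with $c=b$ and $h(y)=y^{\beta-\alpha}\phi(y,1)\phi(1,y)/\Delta'(1)$. The expansion of $h/\Delta$ has integral coefficients and reduces to
$$\frac{y^{\beta-\alpha}\bar\phi(y,1)\bar\phi(1,y)}{y^b(y-1)}=-\phi_\alpha\phi_\beta\,y^{-1}+\text{higher powers of }y.$$
Thus $\sum_{j\le b}p_j^{\beta-\alpha}M_{j,b+1}M_{b+1,j}$ has absolute value $1$. Since $\beta-\alpha\ge1$, it follows that $\nu(M)\ge|p_b|^{-1}=|p_{b+1}/p_b|$.
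\end{proof}

\begin{prop}\label{prop:rational}
The pairs $(p,q)$ for which $(\mathbb P^1,p,\infty)$ and $(\mathbb P^1,q,\infty)$ are independent form a nonempty open set. It contains the pair $p_j=z^j$, $q_j=z^{n^2j}$ whenever $z$ lies in a subfield of $k$ that has a non-archimedean absolute value with $|z|>1$.
\end{prop}

\begin{proof}
Vanishing of the diagonals and equality of the principal minors are homogeneous equations on $\mathbb P(\nn(p)\oplus\nn(q))$. Independence says that they have no solution. It is therefore an open condition, and it is unaffected by changing the algebraically closed field.

For the given pair, Lemma~\ref{lem:key} shows that if one of two such matrices is zero, then so is the other. If both are nonzero, the lemma gives $\nu/\sigma^2\le|z|^{\binom{n-1}2}$ for $p$ and $\nu/\sigma^2\ge|z|^{n^2}$ for $q$, which is impossible. Taking $z$ transcendental over $k$ shows that the open set is nonempty for every $k$.
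\end{proof}

The explicit curve in the introduction comes from $z=1/2$ with the $2$-adic absolute value, after inverting the coordinates.

\subsection{Components of any genus}
\begin{prop}\label{prop:general}
A general pair of marked curves of any genera $(g_1,g_2)$ is independent.
\end{prop}

\begin{proof}
Twisting $L$ by a multiple of $P$ does not change its Petri tensors, so we may take $\deg L=0$. The two factors of a Petri tensor then have poles of bounded order at $P$. Hence the pairs that are not independent form a constructible set, and we may enlarge $k$. We use induction on $g_1+g_2$, starting from Proposition~\ref{prop:rational}.

1) Let $C$ be an elliptic curve with points $P,Q$ such that $P-Q$ is not torsion. Let $\Psi$ be a nonzero tensor of sections of $L$ and $\omega_C\otimes L^{-1}$ over $C\setminus\{P,Q\}$ that vanishes on the diagonal. We claim that $\ord_P\Psi\ge0$ implies $\ord_Q\Psi\le-2$.

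Suppose instead that $\ord_Q\Psi\ge-1$. Write $\Psi$ in bases having distinct orders both at $P$ and at $Q$. For each term $s\otimes w$ that occurs, $sw$ is a nonzero element of $H^0(\omega_C(Q))=H^0(\omega_C)$. So the divisors of $s$ and $w$ are supported on $\{P,Q\}$. As $P-Q$ is not torsion, this determines $s$ and $w$ up to scalars. Thus $\Psi$ has a single term, and it cannot vanish on the diagonal.

2) Say $g_1>0$. Take an independent pair $(Z',p,Q)$, $(Z_2,q,P_2)$ of genera $(g_1-1,g_2)$, and attach $C$ to $Z'$ at $Q$. Suppose the proposition fails for $(g_1,g_2)$. By constructibility it fails on a dense open set. So over $k[[t]]$ there are a smoothing $\mathcal Z$ of $(Z'\cup C,p,P)$ and a deformation of $(Z_2,q,P_2)$ whose geometric generic fibers are not independent. After a finite base change, the line bundles and the offending tensors $\Phi_1,\Phi_2$ are defined over $k((t))$.

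Both line bundles extend over the special fibers. For $\mathcal Z$, extend on the minimal resolution, twist by components of the special fiber to get degree zero on the exceptional curves, and descend. Multiply both tensors by the same power of $t$ so that they have restrictions $\Phi'$ to $Z'\times Z'$ and $\Phi''$ to $Z_2\times Z_2$ which are not both zero. These restrictions vanish on the diagonals, their residue matrices have the same principal minors, and $\ord_{P_2}\Phi''\ge0$. To contradict independence, it remains to show that $\ord_Q\Phi'\ge0$ when $\Phi'\ne0$.

Near the node, $\mathcal Z$ has formal equation $uv=t^e$, where $u$ is a coordinate on $Z'$ and $v$ is a coordinate on $C$. Using the generator $du/u$ of the dualizing sheaf, expand
$$\Phi_1=\sum_{i,l\in\mathbb Z}c_{il}\,u_1^iu_2^l\,\frac{du_2}{u_2}.$$
The terms of $\Phi'$ come from the pairs $(i,l)$ that minimize $\operatorname{val}c_{il}$. A suitable multiple of $\Phi_1$ by a power of $t$ has a nonzero restriction $\Psi$ to $C\times C$. Its terms $v_1^{-i'}v_2^{-l'}dv_2/v_2$ come from the pairs $(i',l')$ that minimize $\operatorname{val}c_{i'l'}+e(i'+l')$. Comparing the two minima gives $i+l\ge i'+l'$ for all such pairs. Hence $\ord_Q\Phi'+\ord_Q\Psi\ge-2$. Part 1) applies to $\Psi$, so $\ord_Q\Phi'\ge0$.
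\end{proof}

\section{The toric compactification and the scheme of linear series}
In \S\ref{ss:toric} and \S\ref{ss:conn}, $X$ is the binary curve obtained by gluing $p_j$ to $q_j$, with $P_i=\infty\in Z_i$. We say that $X$ is \textbf{independent} if its two marked components are.

\subsection{The Jacobian as a torus orbit}\label{ss:toric}
Let $E^i$ be the space of polynomials of degree at most $d_i$, which is zero if $d_i<0$. Put $E=E^1\oplus E^2$. We identify $\Pic^\dd(X)$ with $\{\lambda\in T:\lambda_n=1\}\cong T/\mathbb G_m$ in such a way that $H^0(L_\lambda)$ is the kernel of
\begin{equation}\label{eq:A}
A_\lambda\colon E\to k^n,\qquad(f_1,f_2)\mapsto\lambda\ev_p(f_1)-\ev_q(f_2).
\end{equation}
This description holds over any base. So $G^r_\dd(X)$ is the subscheme of $\Pic^\dd(X)\times\Gr(r+1,E)$ defined by $A_\lambda|_V=0$.

The map $\lambda\mapsto\lambda F(p)$ embeds $\Pic^\dd(X)$ in $\Fl$. Let $Y^\circ$ be its image and $Y$ the closure. Since no Pl\"ucker coordinate of $F(p)$ vanishes, $Y$ is the permutohedral variety, which is smooth of dimension $g$ \cite{Kl}. For the same reason $\Lambda\mapsto\Lambda_c$ is injective on $Y^\circ$ for each $0<c<n$. The $T$-orbits of $Y$ correspond to ordered partitions $(S_1,\dots,S_m)$ of $\{1,\dots,n\}$. The flags in such an orbit contain the coordinate subspaces $k^{S_1\cup\dots\cup S_a}$, and they induce on each $k^{S_a}$ a torus translate of the Vandermonde flag of $(p_j)_{j\in S_a}$.

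\begin{prop}\label{prop:trans}
Let $X$ be independent, and let $B_q$ be the stabilizer of $F(q)$. The action map $B_q\times O\to\Fl$ is smooth for every $T$-orbit $O\subset Y$. Consequently, if $\Omega$ is a Schubert variety of codimension $\ell$ for the flag $F(q)$, then $Y\cap\Omega$ is empty or is normal of pure dimension $g-\ell$, and $Y^\circ\cap\Omega$ is dense in it.
\end{prop}

\begin{proof}
Let $\chi(M)$ be the list of principal minors of $M$. By independence, the only zero of $\chi$ on $\nn(p)$ is $0$. The minors are homogeneous, so $\chi|_{\nn(p)}$ is finite and $\chi(\nn(p))$ is closed. We have $\chi(\nn_\Lambda)\subset\chi(\nn(p))$ for $\Lambda\in Y^\circ$. Since the spaces $\nn_\Lambda$ form a vector bundle, the same inclusion holds for all $\Lambda\in Y$.

The cokernel of the differential at $(1,\Lambda)$ is dual to the space of $M\in\nn_\Lambda\cap\nn(q)$ with zero diagonal. Such an $M$ has the principal minors of an element of $\nn(p)$, so it is zero. This proves the first claim, and it also shows that $B_q\times Y\to\Fl$ is smooth. The preimages of $\Omega$ under these maps are $B_q\times(O\cap\Omega)$ and $B_q\times(Y\cap\Omega)$, which gives the rest.
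\end{proof}

\subsection{Connectedness}\label{ss:conn}
The next statement requires no generality.

\begin{prop}\label{prop:conn}
Let $\Omega(F)\subset\Fl$ be a Schubert variety of codimension $\ell$ for any flag $F$. Then $Y\cap\Omega(F)$ is nonempty if $\ell\le g$, and it is connected if $\ell<g$.
\end{prop}

\begin{proof}
The variety $\{(\Lambda,F):\Lambda\in\Omega(F)\}$ has a $\GL_n$-equivariant Bott--Samelson resolution, which is a tower of $\mathbb P^1$-bundles over the first factor. Let $\mathcal Y$ be its restriction to $\Lambda\in Y$, and let $\pi\colon\mathcal Y\to\Fl$ be the projection to $F$. Then $\mathcal Y$ is smooth and irreducible of dimension $\dim\Fl+g-\ell$. The fiber over $F$ surjects onto $Y\cap\Omega(F)$, so it suffices to prove the claims for the fibers of $\pi$. In parts 1)--3) we assume $\operatorname{char}k=0$.

1) By \cite[Theorem 1.1]{NT}, $Y$ has positive intersection number with every Schubert variety of codimension $g$. If $\ell\le g$, then $\Omega(F)$ contains such a variety, so $\pi$ is surjective.

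Let $\ell<g$, and suppose that the finite map in the Stein factorization $\mathcal Y\to\mathcal S\to\Fl$ has degree greater than one. As $\Fl$ is simply connected, purity of the branch locus gives a prime divisor of $\mathcal S$ along which this map ramifies. Let $D\subset\Fl$ be its image. Take a general point of the divisor, with image $F\in D$, and let $\Gamma\subset\mathcal Y$ be the fiber over that point. It is connected.

If $h$ is a local equation of $D$, then $\pi^*dh$ vanishes at every point of $\Gamma$. Let $M\neq0$ be the matrix $dh(F)\in\nn_F$. The torus acts on $\mathcal Y$, and the stabilizer of $\Lambda\in Y$ acts on the part of $\mathcal Y$ over $\Lambda$. Both actions commute with $\pi$. Therefore $M$ has zero diagonal, and $\Gamma$ maps into
$$Y_M=\{\Lambda\in Y:M\in\nn_\Lambda\}.$$

2) We claim that for some $0<c<n$, the subspace $\Lambda_c$ takes only finitely many values on $Y_M$.

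Write $i\preceq j$ if $M_{ij}=0$. Since $F$ is general in $D$, this says that the vector field of the elementary matrix $E_{ji}$ is tangent to $D$. Vector fields tangent to $D$ are closed under brackets, so $\preceq$ is reflexive and transitive. Call $i,j$ equivalent if $i\preceq j\preceq i$. There are at least two equivalence classes, because $M\ne0$.

Consider an orbit $(S_1,\dots,S_m)$ that meets $Y_M$. Then $M$ is block upper triangular, so $S_m\preceq\dots\preceq S_1$. Let $S=S_a$ be a block that is not contained in one class. For any two inequivalent $i,j\in S$, one of $M_{ij},M_{ji}$ is nonzero. Hence the only diagonal matrices commuting with the diagonal block $M_S$ are scalars.

The quotient by torus conjugation is a finite map on $\nn(p_S)$. Indeed, a matrix on which all invariants of positive degree vanish is strictly triangular for some ordering of the coordinates. Since $F(p_S)$ is opposite to every coordinate flag, the only such matrix in $\nn(p_S)$ is zero. Thus only finitely many torus conjugates of $M_S$ lie in $\nn(p_S)$. It follows that the points of $Y_M$ in this orbit induce only finitely many flags on $k^S$.

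So on this orbit, $\Lambda_c$ can take infinitely many values only if
$$|S_1|+\dots+|S_{a-1}|<c<|S_1|+\dots+|S_a|$$
for a block $S_a$ contained in a single class $I$. Such a class is comparable with every index. If $u_I$ is the number of indices strictly above $I$, then $u_I<c<u_I+|I|$. As $I$ ranges over the classes comparable with every index, these open intervals are disjoint, and none of them is $(0,n)$. Some integer $0<c<n$ therefore avoids all of them. This proves the claim.

3) By the claim, the map $\mathcal Y\to\Gr(c,n)$ given by $\Lambda_c$ contracts $\Gamma$. By the rigidity lemma it contracts the general fiber of $\mathcal Y\to\mathcal S$. But on a dense open subset of $\mathcal Y$, a point is determined by $(\Lambda_c,F)$, and the general fiber meets this subset in dimension $g-\ell>0$. This contradiction shows that $\pi$ has connected fibers.

4) In positive characteristic, lift the $p_j$ to the ring of Witt vectors of $k$. The Vandermonde minors are units, so $Y$, $\mathcal Y$ and $\pi$ lift. The lifted map is proper, with integral source and regular target. Its geometric generic fiber is nonempty if $\ell\le g$ and connected if $\ell<g$. By properness and Zariski's connectedness theorem, the same holds for every fiber.
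\end{proof}

Together, the two propositions show that for independent $X$ the locus $Y^\circ\cap\Omega$ is irreducible if $\ell<g$ and empty if $\ell>g$. If $\ell=g$, it consists of $[Y]\cdot[\Omega]>0$ reduced points.

\subsection{Local structure}
We will use the following criterion for binary curves and for curves of higher genus.

\begin{lem}\label{lem:local}
Let $S$ be a smooth variety and $A\colon S\to\Hom(E,E')$ a morphism, where $E,E'$ are vector spaces. Let $\Sigma\subset\Gr(r+1,E)$ be a Schubert variety that is stable under a smooth connected group $H\subset\GL(E)$. Let $G\subset S\times\Sigma$ be defined by $A_s|_V=0$. Suppose that, at $(s,V)\in G$, the only $\psi\in\Hom(E',V)$ satisfying
\begin{equation}\label{eq:psi}
\tr(\psi A_s\xi)=0\quad(\xi\in\operatorname{Lie}H),\qquad\tr(\psi\,\partial A)=0\quad(\partial\in T_sS)
\end{equation}
is zero. Then at $(s,V)$ the scheme $G$ is normal and Cohen--Macaulay of dimension $\dim S+\dim\Sigma-(r+1)\dim E'$. It is smooth there if and only if $\Sigma$ is smooth at $V$.
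\end{lem}

\begin{proof}
The substitution $V'=h^{-1}V$ identifies $H\times G$ with the zero scheme in $H\times S\times\Sigma$ of $(h,s,V')\mapsto A_sh|_{V'}$. This is a section of a bundle of rank $(r+1)\dim E'$. By hypothesis its derivative along $H\times S$ is surjective at $(1,s,V)$. So $H\times G\to\Sigma$ is smooth there, of relative dimension $\dim H+\dim S-(r+1)\dim E'$.
\end{proof}

\section{The proof of the main theorem}
We now state the ramified form of Theorem~\ref{thm:intro}, prove it, and then prove the theorems of the introduction.

\begin{nota}
Fix any $\dd\in\mathbb Z^2$ and effective divisors $D_0\le\dots\le D_r$, where $D_j=a^1_jP_1+a^2_jP_2$. Repetitions are allowed. Put $m_j=r+1-j$. Let $G^r_\dd(X;D_\bullet)\subset G^r_\dd(X)$ be the subscheme where $V\to L|_{D_j}$ has rank at most $j$ for all $j$, that is, where $\dim V(-D_j)\ge m_j$. Every multi-vanishing condition has this form \cite[Remark 2.7]{He}. Set
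$$e^i_j=\max(0,d_i+1-a^i_j),\qquad t_j=g+1+m_j-e^1_j-e^2_j,\qquad s_j=\max(t_0,\dots,t_j),$$
$$\rho=g-\sum_{j=0}^rs_j,\qquad\widehat\rho=g-\sum_{j=0}^r\max(s_j,0).$$
Let $E_j\subset E$ be the subspace of pairs vanishing on $D_j$, which has dimension $e^1_j+e^2_j$. Let $\Sigma\subset\Gr(r+1,E)$ be the Schubert variety defined by $\dim(V\cap E_j)\ge m_j$ for all $j$. Finally, consider the condition
\begin{equation}\label{eq:star}
\min(e^1_j,e^2_j)\ge m_j\quad\text{whenever }t_j>0.
\end{equation}
\end{nota}

Under \eqref{eq:star}, the inequality $t_j>0$ implies $e^1_j,e^2_j<n$, so we can define
$$\Omega=\{\Lambda\in\Fl:\dim(\Lambda_{e^1_j}\cap F_{e^2_j}(q))\ge m_j\text{ whenever }t_j>0\}.$$
This is a vexillary degeneracy locus. We include the standard dimension count.

\begin{lem}\label{lem:vex}
If \eqref{eq:star} holds, then $\Omega$ is a Schubert variety of codimension $g-\widehat\rho$.
\end{lem}

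\begin{proof}
Condition $j$ says that the sum of the two subspaces has dimension at most $n-t_j$. So it suffices to keep those indices $j_1<\dots<j_c$ at which $t_j$ is positive and exceeds all earlier values. Put $j_{c+1}=r+1$.

Consider the pairs $(U_\bullet,\Lambda)$, where $U_1\supset\dots\supset U_c$ and $U_a$ is a subspace of dimension $m_{j_a}$ of the $j_a$-th intersection. The chains with $U_a\subset F_{e^2_{j_a}}(q)$ form a tower of Grassmann bundles of dimension $\sum(j_{a+1}-j_a)(e^2_{j_a}-m_{j_a})$. For each chain, the allowed $\Lambda$ form an irreducible locus of codimension $\sum(j_{a+1}-j_a)(n-e^1_{j_a})$. So the pairs form an irreducible projective variety, which maps onto $\Omega$ and has dimension
$$\dim\Fl-\sum_a(j_{a+1}-j_a)t_{j_a}=\dim\Fl-(g-\widehat\rho).$$
Being irreducible and $B_q$-stable, $\Omega$ is a Schubert variety. It remains to find a fiber consisting of one point, that is, a pair of flags for which all the retained conditions are equalities.

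We use coordinate subspaces. Given finite sets $I_1,I_2$, consider subsets $I'_i\subset I_i$ of sizes $e^1,e^2$. The size of $I'_1\cap I'_2$ takes every value from $\max(0,e^1+e^2-|I_1\cup I_2|)$ to $\min(e^1,e^2,|I_1\cap I_2|)$. Start with $I_1=I_2=\{1,\dots,n\}$ and apply this for $a=1,\dots,c$ in turn. The value $m_{j_a}$ lies in the allowed range, by \eqref{eq:star} and because the $t_{j_a}$ are positive and increasing.
\end{proof}

\begin{thm}\label{thm:main}
Let $(X,P_1,P_2)$ be a general binary curve of genus $g$ with a marked point on each component, or more generally any independent one. For all $r$, $\dd$ and $D_\bullet$, the scheme $G=G^r_\dd(X;D_\bullet)$ is nonempty if and only if \eqref{eq:star} holds and $\widehat\rho\ge0$. In that case:
\begin{enumerate}
\item $G$ is normal and Cohen--Macaulay of pure dimension $\rho$. It is singular at $(L,V)$ if and only if $\Sigma$ is singular at $V$.
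\item If $\widehat\rho>0$, then $G$ is irreducible.
\item If $\widehat\rho=0$, then $G$ is a disjoint union of $[Y]\cdot[\Omega]$ Schubert varieties.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rational}, a general $X$ is independent.

1) We apply Lemma~\ref{lem:local} to the map \eqref{eq:A}. Let $H\subset\GL(E^1)\times\GL(E^2)$ be the group preserving both filtrations by degree. Let $(\lambda,V)\in G$, and suppose that $\psi\colon k^n\to V$ satisfies \eqref{eq:psi}. Write $A_\lambda=(A_1,A_2)$ and $\psi=(\psi_1,\psi_2)$ according to $E=E^1\oplus E^2$. Since $A_\lambda\psi=0$, we may put
$$M=A_1\psi_1=-A_2\psi_2.$$

The first condition in \eqref{eq:psi} says that each $\psi_iA_i$ strictly lowers degrees. Hence $M$ maps $\lambda F_c(p)$ into $\lambda F_{c-1}(p)$ for $c\le\min(n,\dim E^1)$. The same holds for larger $c\le n$, because the image of $M$ lies in $A_1(E^1)$. Thus $\lambda^{-1}M\lambda\in\nn(p)$, and in the same way $M\in\nn(q)$. The second condition gives $M_{jj}=0$ for $j<n$, and $M_{nn}=0$ since $M$ is nilpotent. By independence, $M=0$.

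If $\dim E^i\le n$, then $A_i$ is injective, so $\psi_i=0$. Otherwise $A_i$ is bijective on polynomials of degree less than $n$. As $\psi_iA_i$ lowers degrees, the image of $\psi_i$ consists of such polynomials, and again $\psi_i=0$. So the lemma applies. Finally,
$$\dim\Sigma=\sum_j\min_{i\le j}(\dim E_i-m_i)=\sum_j(n-s_j),$$
so the dimension of $G$ is $\rho$. This proves (1).

2) The projection $G\to\Pic^\dd(X)$ is proper. Its image is
$$W=\{L:h^0(L(-D_j))\ge m_j\text{ for all }j\},$$
and its reduced fibers over $W$ are Schubert varieties. We have $H^0(L_\lambda(-D_j))=\ker(A_\lambda|_{E_j})$. If $t_j\le0$, then condition $j$ is automatic. If $t_j>0$, it forces $A_\lambda|_{E_j}$ not to be surjective, so that $e^1_j,e^2_j<n$. For such $e^1_j,e^2_j$ the kernel is isomorphic to $\lambda F_{e^1_j}(p)\cap F_{e^2_j}(q)$. Thus $W$ is empty if \eqref{eq:star} fails, and $W=Y^\circ\cap\Omega$ otherwise.

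Assume \eqref{eq:star}. By Lemma~\ref{lem:vex} and Propositions~\ref{prop:trans} and~\ref{prop:conn}, $W$ is nonempty exactly when $\widehat\rho\ge0$. If $\widehat\rho>0$, then $W$ is irreducible. So $G$ is connected, and being normal it is irreducible. If $\widehat\rho=0$, then $W$ has $[Y]\cdot[\Omega]$ points, and the reduced scheme $G$ is the disjoint union of the fibers over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take all $D_j=0$. Then $\Sigma$ is the whole Grassmannian and $s_j=g-d+r$ for all $j$. Condition \eqref{eq:star} says that $d\ge g+r$ or $d_1,d_2\ge r$. This gives (1) and (2).

For (3), let $\mu$ be the rectangle in the statement, which has $g$ boxes. If $d_1,d_2\ge r$, then $\Omega$ is the pullback of the Schubert variety of class $\sigma_\mu$ on $\Gr(d_1+1,n)$. By \cite[Theorem 1.4]{NT}, applied to Grassmannian permutations of shape $\mu$, the number $[Y]\cdot[\Omega]$ is the coefficient of $z^{d_1}$ in
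$$(1-z)^{g+1}\sum_{i\ge0}s_\mu(1^{i+1})\,z^i,$$
where $s_\mu$ is the Schur function. By \cite[Proposition 7.19.12]{St}, this series is the generating polynomial of the standard tableaux of shape $\mu$ by number of descents. Such a tableau has between $r$ and $d-r$ descents, so both counts are zero if $\min(d_1,d_2)<r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petri}]
By Proposition~\ref{prop:general}, the two marked components are independent. Suppose that
$$\Phi\in\sum_DH^0(L(-D))\otimes H^0(\omega_X\otimes L^{-1}(D))$$
maps to zero in $H^0(\omega_X)$, where $D$ runs over the divisors supported on $\{P_1,P_2\}$. Its restrictions $\Phi_i$ to $Z_i\times Z_i$ are Petri tensors. Residues on the two branches of a node are opposite, so $M(\Phi_1)=M(-\Phi_2)$. Therefore
\begin{equation}\label{eq:van}
\Phi_1=\Phi_2=0.
\end{equation}

For (1), write $H^0(L)=V^0\oplus V^1\oplus V^2$, where for $i=1,2$ the space $V^i=H^0(L_i(-N))$ consists of the sections vanishing on the other component. Decompose $H^0(\omega_X\otimes L^{-1})=W^0\oplus W^1\oplus W^2$ in the same way, so that $W^i=H^0(\omega_{Z_i}\otimes L_i^{-1})$. The tensors satisfying \eqref{eq:van} form the subspace $(V^1\otimes W^2)\oplus(V^2\otimes W^1)$, and this subspace clearly lies in the kernel.

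For (2), put $D_{-1}=0$. Take an effective divisor $B$ of large degree on both components that avoids the nodes and the $P_i$. Locally on $\Pic^\dd(X)$, trivialize the bundles with fibers $E=H^0(L(B))$ and $E'=H^0(L(B)|_B)$ so that the subbundles $E_j=H^0(L(B-D_j))$ are constant. Let $A\colon E\to E'$ be the restriction map, and let $H$ be the stabilizer of the flag $E_\bullet$. Our scheme is then of the form in Lemma~\ref{lem:local}, and the dimension given there is the asserted one.

Let $\psi$ satisfy \eqref{eq:psi}. The first condition gives $\psi(AE_{j-1})\subset V\cap E_j$ for $0\le j\le r$, and $\psi(AE_r)=0$. Since $E'/AE_j=H^1(L(-D_j))$, Serre duality shows that
$$\psi\in\sum_{j=-1}^rV(-D_j)\otimes H^0(\omega_X\otimes L^{-1}(D_j)).$$
The derivative of $A$ in a direction $\partial\in H^1(\mathcal O_X)$ induces cup product with $\partial$ from $H^0(L(-D_j))$ to $H^1(L(-D_j))$, as in \cite[Ch.~IV, \S4]{ACGH}. So the second condition says that $\psi$ maps to zero in $H^0(\omega_X)$, and \eqref{eq:van} applies to it. As $V$ restricts injectively to both components, $\psi=0$.
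\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $X$ independent. Since $d_1,d_2\le g$, we may identify $E^1,E^2$ with $F_{d_1+1}(p),F_{d_2+1}(q)$. Every linear series $V$ projects isomorphically onto subspaces $V_i\subset E^i$, so we may assume $d_i\ge r$. Put $\mathbb G=\Gr(r+1,E^1)\times\Gr(r+1,E^2)$. The ramification conditions are Schubert conditions on $\mathbb G$, which gives the lower bound for the dimension of every component. For the upper bound we need a compactification on which both $V_1$ and $V_2$ remain defined.

1) Let $\mathcal C$ be the wonderful compactification of $\mathrm{PGL}_n$, and let $\overline T$ be the closure of $T/\mathbb G_m$ in it. We recall the following from \cite[Ch.~6]{BK}. The $T$-orbits $O\subset\overline T$ correspond to ordered partitions of $\{1,\dots,n\}$. Each has codimension $n^2-n$ in the $\GL_n\times\GL_n$-orbit $\widetilde O$ containing it. Up to conjugation by $T\times1$, the stabilizer of a point of $O$ consists of the pairs of oppositely block triangular matrices whose corresponding diagonal blocks are proportional.

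Let $B_p$ be the stabilizer of $F(p)$. Then $B_q\times B_p\times O\to\widetilde O$ is smooth. Indeed, a covector annihilating the image of the differential gives matrices $M\in\nn(q)$ and $M'\in\nn(p)$ that are oppositely block triangular, have zero diagonal, and have $T$-conjugate diagonal blocks. They have the same principal minors, so both are zero. Hence, for any variety $\mathcal G'$ with a $B_q\times B_p$-equivariant map to $\mathcal C$,
\begin{equation}\label{eq:dim}
\dim(\mathcal G'\times_{\mathcal C}\overline T)\le\dim\mathcal G'-(n^2-n).
\end{equation}

2) Let $\mathcal G\subset\mathcal C\times\mathbb G$ be the closure of $\{(\gamma,V_1,V_2):\gamma\in\mathrm{PGL}_n,\ \gamma V_1=V_2\}$. It has dimension $n^2-n+\rho_{g,r,d}$. The projective scheme $\overline G=\mathcal G\times_{\mathcal C}\overline T$ contains $G^r_\dd(X)$. The stabilizers of $E^1$ and $E^2$ in $\GL_n$ act on $\mathcal G$, and they act transitively on $\mathbb G$. So all fibers of $\mathcal G\to\mathbb G$ are isomorphic.

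Let $w_i=\sum_{R_a\in Z_i}|\alpha^a|$. In characteristic zero, the order of the Wronskian of $V_i$ at a point is its ramification weight there. So the locus in $\mathbb G$ where, for both $i$, this Wronskian vanishes to order at least $w_i$ at $P_i$ is a union of products of Schubert varieties, each of codimension $w_1+w_2$. This locus is stable under $B_q\times B_p$. By \eqref{eq:dim}, its preimage in $\overline G$ has dimension at most $\rho_{g,r,d}-w_1-w_2$.

Now let the $R_a$ range over the projective lines containing them. The condition that the divisor of the Wronskian of $V_i$ contain $\sum_{R_a\in Z_i}|\alpha^a|R_a$, for $i=1,2$, defines a proper family of closed subsets of $\overline G$. We have just bounded the fiber where each $R_a\in Z_i$ equals $P_i$. By semicontinuity the same bound holds for the general fiber, which contains the locus in the theorem.
\end{proof}

\begin{ex}
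On a general binary curve of genus $6$, the multi-degrees $(1,3)$, $(2,2)$, $(3,1)$ carry $1$, $3$, $1$ pencils. In genus $9$, the multi-degrees $(2,6),\dots,(6,2)$ carry $1,10,20,10,1$ nets. The totals $5$ and $42$ are Castelnuovo's numbers.
\end{ex}

We close by comparing Theorem~\ref{thm:main} with \cite{He} and noting the limits of the two extensions.

\begin{rem}
(1) If $D_r\le(d_1+1)P_1+(d_2+1)P_2$, then $t_j=g-d+r+\deg D_j-j$. For an admissible sequence, $\rho$ is then the expected dimension of \cite[Theorem 3.4]{He}. If this inequality fails and $d_1,d_2\le g$, then \eqref{eq:star} fails for $j=r$. So we recover that theorem. In the remaining cases $\rho$ can exceed the expected dimension, and it gives the exact dimension in \cite[Example 3.5]{He}.

(2) Theorem~\ref{thm:many} can fail in positive characteristic. In characteristic $2$ and genus $6$, composing a pencil of multi-degree $(2,2)$ with Frobenius gives a pencil of multi-degree $(4,4)$ that is ramified everywhere. We make no claim about smoothness in Theorem~\ref{thm:many}, nor about existence or irreducibility in Theorems~\ref{thm:petri} and~\ref{thm:many}.
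\end{rem}

\end{document}
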